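\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[A short proof of the computable Jakobson theorem]
{A short proof of the computable Jakobson theorem for families of
one-dimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luzzatto and Takahasi which,
under computable hypotheses, bounds from below the measure of the set of
Collet--Eckmann parameters in a family of unimodal maps. We obtain the
same bound from the same hypotheses. The proof builds no partition of
parameter space and does not separate essential from inessential
returns: the measure of every itinerary is estimated by one telescoping
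product and a covering argument.
\end{abstract}

\maketitle

\section{Introduction}

We study families $\{f_a\}_{a\in\Omega}$ of $C^2$ unimodal maps with a
quadratic critical point, and the set of parameters for which the
derivative grows exponentially along the orbit of the critical value.
Such growth is the standard route to \emph{stochastic} dynamics, that
is, to an absolutely continuous invariant probability measure
\cite{CE}. Jakobson \cite{J} proved that stochastic parameters have
positive measure in the quadratic family, and Benedicks and Carleson
\cite{BC1,BC2} obtained the growth condition on a set of positive
measure. Other proofs and extensions include
\cite{R,T1,T2,TTY,WY,Y,GS}.

These results concern a sufficiently small neighbourhood of a special
parameter. Luzzatto and Takahasi \cite{LT} gave a version whose
hypotheses can be checked by a finite computation and whose conclusion
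is an explicit lower bound for the measure. They used it to obtain the
first explicit bound, $10^{-5000}$, in the quadratic family; see
\cite{GKLP,PPL} for later work on verifying such hypotheses. Their proof
constructs a sequence of partitions of $\Omega$, distinguishes five
kinds of returns and escapes, establishes a distortion bound on the
partition elements, and counts these elements with Stirling's formula.

Our purpose is to prove their theorem, \emph{with the same constants},
without these steps. We show that a parameter can fail only if the
depths $\rho_1,\dots,\rho_k$ of its free returns have a large sum, and
that any prescribed list of return times and depths has exponentially
small measure. For the second point we attach to the list the numbers
\[
u_{i+1}=e^{-(1-\gamma_1)\rho_i}(u_i+e^{\rho_i}),
\]
where $\gamma_1\in(0,1)$ is a constant. At the $i$th return a
neighbourhood of the parameters in question shrinks, up to a constant,
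by the factor $1+e^{\rho_i}/u_i$. An individual factor may be close to
$1$, but the product telescopes and is at least
$e^{(1-\gamma_1)\sum\rho_i}$. All returns can therefore be treated
alike.

Several ingredients are borrowed. Binding periods and the exponential
recurrence condition are due to Benedicks and Carleson. The use of
intervals centred at a parameter, with radius inversely proportional to
the sum $A_n$ in \eqref{dA}, comes from Tsujii \cite{T1,T2}. His method
and its developments by Takahasi \cite{Ta} and by Gao and Shen \cite{GS}
are the closest earlier work; in particular \cite{Ta} excludes
parameters according to the total depth of their free returns. The final
exponential moment estimate follows \cite{LT}, and a Vitali selection is
used to shrink neighbourhoods step by step in \cite[\S7.4]{S}. The
proofs known to us along Tsujii's lines select a subsequence of returns,
show that it carries a definite share of the total depth, and then
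organize the associated parameter intervals into nested families. What
appears to be new here is the telescoping product, which removes the
selection and leaves only a covering argument of a few lines. In
addition, a single comparison of two orbits (Lemma~\ref{dist}) supplies
all the distortion estimates, in dynamical and in parameter space.

Section~\ref{s:results} states the theorem, and Section~\ref{s:const}
extracts three inequalities from its conditions on the constants. The
dynamical argument occupies Sections~\ref{s:setup} to~\ref{s:meas}. No
result from the papers cited above is used.

\section{Statement of results}\label{s:results}

Let $I\supset[-1,1]$ be a compact interval and let
\[
f_a=f-a\colon I\to I,\qquad a\in\Omega,
\]
be a family of $C^2$ unimodal maps with a quadratic critical point at
$0$, where $\Omega$ is an interval. We write $c_j=c_j(a)=f_a^{j+1}(0)$,
and $|E|$ for the outer Lebesgue measure of a set $E$. The conditions
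below are those of \cite{LT}, in abbreviated notation. The normalization
$f_a(0)>1$ made there will not be needed.

\subsection{Computable starting conditions}

Fix positive constants $N,\delta,\iota,C_1,\lambda,\alpha_0,\lambda_0$,
with $N$ an integer, and put
\[
r=\log\delta^{-1},\qquad s=\iota r,\qquad
\Delta=(-\delta,\delta)\subset\Delta^+=(-\delta^\iota,\delta^\iota).
\]
We assume $1<s\le r$. (In \cite{LT} both numbers are integers, and the
formula for $\hat{\hat D}$ below rules out $s=1$.) The following are
required for all $a\in\Omega$.

\smallskip
\textbf{(A1)} Let $n\ge1$ and $x,\dots,f_a^{n-1}(x)\notin\Delta$. If
$f_a^n(x)\in\Delta^+$, then $|(f_a^n)'(x)|\ge C_1e^{\lambda n}$. If
$x\in f_a(\Delta^+)$ or $f_a^n(x)\in\Delta$, then
$|(f_a^n)'(x)|\ge e^{\lambda n}$.

\smallskip
\textbf{(A2)} For some fixed $\tilde N\ge N$ we have $c_j\notin\Delta^+$
for $0\le j<\tilde N$, and $|c_{\tilde N-1}(\Omega)|\ge\delta^\iota$.

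\smallskip
\textbf{(A3)} $|c_j|\ge e^{-\alpha_0(j+1)}$ for $0\le j<N$.

\smallskip
\textbf{(A4)} For some fixed $N'\ge1$ we have $\sigma_k\ne0$ for
$1\le k\le N'$, and $1-|\sigma_{N'}-1|-\zeta>0$, where
\[
\sigma_k=\sum_{i=0}^k\frac1{(f_a^i)'(c_0)},\qquad
\zeta=\frac{e^{-\lambda_0(N'+1)}}{1-e^{-\lambda_0}}.
\]

\subsection{Conditions on the constants}

Choose $M_2\ge\max|f''|$ and $L_1,L_2\in(0,1]$ such that
$|f'(x)/x|\in[L_2,L_2^{-1}]$ on $I$, while $|f'(x)/x|$ and
$|f(x)-f(0)|/x^2$ lie in $[L_1,L_1^{-1}]$ on $\Delta$. Choose
$\alpha_1\in(\alpha_0,\lambda_0]$, and an integer $N_1\ge1$ not
exceeding the largest $i$ for which all the sets $f_a^{i+1}(\Delta)$
avoid $(-1,1)$. Choose $\cD_2,\cD_3>0$ such that, for all $a\in\Omega$
and $1\le k\le N'$,
\begin{equation}\label{D23}
\cD_2\ge\max\{|\sigma_k|,\,|\sigma_{N'}|+\zeta\},\qquad
\cD_3^{-1}\le\min\{|\sigma_k|,\,1-|\sigma_{N'}-1|-\zeta\}.
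\end{equation}
We abbreviate
\[
K=\frac{M_2}{L_2},\quad P=\cD_2\cD_3,\quad
\Lambda=\frac1{1-e^{-\alpha_1}},\quad q=e^{-(\alpha_1-\alpha_0)},\quad
\tau_1=\frac2{\lambda_0+\alpha_1},\quad g=\alpha_1\tau_1.
\]
Let $\gamma_0=(2+\log2+5\log r)/r$, and choose $\gamma_1,\gamma_2>0$ with
\begin{equation}\label{gammas}
\gamma_1<1-\frac{\log(s^2/C_1)}s,\qquad
\gamma:=\gamma_0+\gamma_1+\gamma_2<1.
\end{equation}
The remaining constants are
\begin{gather*}
\cD_1=\exp\Bigl(K\Bigl(\Lambda-1+
\frac{q^{N_1+1}}{(1-q^{N_1+1})(1-q)}\Bigr)\Bigr),\qquad
\hat D=2+\frac{2P}{C_1(e^\lambda-1)}+\frac{2\cD_1P}{L_1^2(1-q)},\\
\hat{\hat D}=\Bigl(2+\frac{es^2}{(s-1)^2}\Bigr)
\frac{s^2}{s^2-C_1^{-1}e^{-(1-\gamma_1)s}}\,\frac1{s-1},\qquad
\cD=P\exp\Bigl(K\hat D\hat{\hat D}+\frac{KP}{C_1(e^\lambda-1)}\Bigr),\\
\Gamma_1=\frac{\cD\cD_1Pe^{1+\lambda_0}}{L_1C_1},\qquad
\tilde C_3=\frac{2^{g-2}L_1^{4+g/2}}{\cD\cD_1^{3+g/2}P},\qquad
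k_0=\max\Bigl\{\frac{\log(\cD_1/L_1)+\lambda_0+\alpha_1}s,0\Bigr\},\\
\tau_0=\frac{2+k_0}{\lambda_0+\alpha_1},\qquad
\tau=\frac{\tau_0}{1-\gamma_1}
\Bigl(1+\frac{\log|I|+2\log r-\log\Gamma_1}r\Bigr),\\
\alpha=\min\Bigl\{\alpha_0,\
\frac{\lambda-\lambda_0}{\tau(\lambda-(1-\gamma_1)/\tau_0)+1}\Bigr\},
\qquad
\tilde\eta=e^{-\gamma_2\alpha}
\Bigl(1+\frac{\delta^{1-\gamma}}{1-e^{-(1-\gamma)}}\Bigr).
\end{gather*}
They are subject to four conditions:
\begin{gather}
\lambda>\lambda_0>\alpha_0\ge r/N\quad\text{and}\quad
s\ge e^{-(1+\lambda_0)/2},\tag{C1}\\
\tau_0\alpha_0<1,\tag{C2}\\
e^{(\gamma_1-\iota)r}\ge\cD Ps^2/C_1\quad\text{and}\quad
e^{(\gamma_1-g)s}\ge\Gamma_1Pe^{g-1}s^2/\tilde C_3,\tag{C3}\\
\eta:=\sum_{m\ge N}\tilde\eta^{\,m}
=\frac{\tilde\eta^N}{1-\tilde\eta}<1.\tag{C4}
\end{gather}

\subsection{The main result}

Let
\[
\Omega^*=\{a\in\Omega:|(f_a^n)'(c_0)|\ge e^{\lambda_0n}
\text{ for all }n\ge0\}.
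\]

\begin{maintheorem}[Luzzatto--Takahasi]
If \textup{(A1)--(A4)} and \textup{(C1)--(C4)} hold, then
\[
|\Omega^*|\ge(1-\eta)|\Omega|.
\]
\end{maintheorem}

\subsection{Notation}

For a given parameter $a$ we put
\begin{equation}\label{dA}
d_j=|(f_a^j)'(c_0)|,\qquad A_n=K\sum_{j=0}^{n-1}\frac{d_j}{|c_j|}.
\end{equation}
Along the critical orbit, (A1) gives
\begin{equation}\label{free}
d_j\ge e^{\lambda(j-i)}d_i\quad\text{if }c_i,\dots,c_{j-1}\notin\Delta
\text{ and one of }\ i=0,\ c_{i-1}\in\Delta,\ c_j\in\Delta\ \text{ holds}.
\end{equation}
If no critical orbit enters $\Delta$, then $\Omega^*=\Omega$ by
\eqref{free}, so we assume that one does. Note that
$L_2|x|\le|f'(x)|\le M_2|x|$ on $I$, that $K,P,\Lambda,\cD_1,\cD_3\ge1$,
and that $g\le1<\lambda\tau_1$ and $2-g=\lambda_0\tau_1$.

\section{Explicit estimates for the constants}\label{s:const}

Most of the constants above belong to the original proof. They enter
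ours only through the next lemma, and (C2) is not used at all.

\begin{lemma}\label{constants}
The following inequalities hold:
\begin{gather}
\gamma_1\ge\iota\quad\text{and}\quad
e^{(\gamma_1-g)s}\ge\max\{4K^2\Lambda,\ 2e^{2\lambda_0}/L_2\},\tag{H1}\\
0<\alpha\le\alpha_1\quad\text{and}\quad
\alpha(\lambda\tau_1+\gamma_1)\le\lambda-\lambda_0,\tag{H2}\\
e^{\gamma_0r}\ge45000\,K\Lambda^3\cD_3^2.\tag{H3}
\end{gather}
\end{lemma}

\begin{proof}
Let $R=\max_I|x|$. Since $L_2x^2/2\le|f(x)-f(0)|\le|I|\le2R$ on $I$, we
have $R\le4/L_2$, and so $|f'|\le4K$. Apply (A1) with $n=1$ at $c_0$,
and at the point preceding the first entry of a critical orbit into
$\Delta$. This gives $e^\lambda\le|f'(c_0)|\le4K$ and
$C_1e^\lambda\le4K$. In particular
\[
C_1\le4K(\Lambda-1)\le4\log\cD_1\le\cD_1^4.
\]

Put $X=K\Lambda P\cD_1/L_1$. As $L_1\le M_2$, we have
$1/L_2\le K/L_1\le X$. As $1/(1-q)\ge\Lambda$, we have $K\hat D\ge2X$.
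By \eqref{gammas} the middle factor of $\hat{\hat D}$ is at least $1$,
so $\hat{\hat D}\ge9/(2s)$. Hence
\begin{equation}\label{DX}
\cD\ge\log\cD\ge9X/s.
\end{equation}
The first part of (C3) now gives $e^{(\gamma_1-\iota)r}\ge9X/(4K)>1$.
Since $2^{2-g}e^{g-1}\ge1$, the second part gives
\begin{equation}\label{C3b}
e^{(\gamma_1-g)s}\ge\Gamma_1\cD\cD_1^3s^2
\ge e^{\lambda_0}(\cD s)^2\ge81e^{\lambda_0}X^2.
\end{equation}
Together with $e^{\lambda_0}\le4X$ and $1/L_2\le X$, this proves (H1).

By \eqref{C3b} we have $\log\Gamma_1\le\gamma_1r$, so
$\tau\ge\tau_0\ge\tau_1$. The denominator in the definition of $\alpha$
is therefore at least
$\lambda\tau_0-(1-\gamma_1)+1\ge\lambda\tau_1+\gamma_1$, which proves
(H2).

Finally, \eqref{DX} and \eqref{C3b} give $s\ge2\log\cD\ge18X/s$. We
have $\cD_2\ge|\sigma_1|\ge1-e^{-\lambda}\ge1/\Lambda$, so
$\cD_3\le\Lambda P$. The function $t^3e^{-2(t-1)}$ has maximum
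$27/(8e)<5/4$, so $\Lambda^3\le\frac54\cD_1^2$. Thus
\[
45000\,K\Lambda^3\cD_3^2\le45000\,K\Lambda^5P^2\le56250X^2
\le56250\,(s^2/18)^2\le174r^4.
\]
Since $\gamma_0<1$ and $t-5\log t\le1$ on $[1,12]$, we have $r>12$.
Hence $174r^4\le2e^2r^5=e^{\gamma_0r}$.
\end{proof}

\section{Setting up the argument}\label{s:setup}

\subsection{Returns and itineraries}

Let $G_n$ be the set of $a\in\Omega$ such that
\[
d_j\ge e^{\lambda_0j}\quad(0\le j\le n),\qquad
|c_j|\ge e^{-\alpha_1(j+1)}\quad(0\le j<n).
\]
These sets decrease, and their intersection lies in $\Omega^*$. By (A2),
(A3) and \eqref{free}, $G_N=\Omega$.

Let $a\in G_n$ and $m<n$. If $c_m\in\Delta^+$, the \emph{binding period}
of $m$ has length
\[
p(m)=\min\{j\ge0:\ d_j\ge2|c_m|^{\gamma_1-2}/L_2\},
\]
which is finite by Lemma~\ref{bind} below. Otherwise we put $p(m)=0$.
The time $0$ is \emph{free}, and the free time following a free time
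$m<n$ is $m+p(m)+1$. A \emph{return} is a free time $m\le n$ with
$c_m\in\Delta$. These notions do not change when $n$ is increased. By
(A2), no return occurs before time $\tilde N$.

An \emph{itinerary} is a list of $k\ge1$ times $1\le n_1<\dots<n_k$ with
\emph{depths} $\rho_1,\dots,\rho_k\in\{r,r+1,r+2,\dots\}$. A parameter
$a$ \emph{follows} it if $a\in G_{n_k}$, the returns of $a$ up to time
$n_k$ are exactly $n_1,\dots,n_k$, and
\[
|c_{n_i}|<e^{-\rho_i}\quad(i\le k),\qquad
|c_{n_i}|\ge e^{-\rho_i-1}\quad(i<k).
\]

\subsection{Reduction to two propositions}

The following are proved in Sections~\ref{s:exp} and~\ref{s:meas}.

\begin{proposition}\label{space}
Every $a\in\Omega\setminus\Omega^*$ follows an itinerary with $n_k\ge N$
and $\sum_i(\rho_i+1)>\alpha n_k$.
\end{proposition}

\begin{proposition}\label{parameter}
The set $E$ of parameters following a given itinerary satisfies
\[
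|E|\le|\Omega|\prod_{i=1}^ke^{-1-(1-\gamma_0-\gamma_1)\rho_i}.
\]
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
Consider an itinerary with $n_k=m$ and $\sum_i(\rho_i+1)>\alpha m$.
Multiplying the bound of Proposition~\ref{parameter} by
$\exp\bigl(\gamma_2\sum_i(\rho_i+1)-\gamma_2\alpha m\bigr)\ge1$, and
using $\gamma_2<1$, we get
\[
|E|\le|\Omega|\,e^{-\gamma_2\alpha m}\prod_ie^{-(1-\gamma)\rho_i}.
\]
Each of the times $1,\dots,m$ is either absent from the itinerary or
carries one depth. The sum over all such itineraries is therefore at
most
\[
|\Omega|\,e^{-\gamma_2\alpha m}
\Bigl(1+\sum_{j\ge0}e^{-(1-\gamma)(r+j)}\Bigr)^m
=\tilde\eta^{\,m}|\Omega|.
\]
By Proposition~\ref{space}, summing over $m\ge N$ gives
$|\Omega\setminus\Omega^*|\le\eta|\Omega|$.
\end{proof}

\section{The binding period}\label{s:bind}

\subsection{Distortion}

In the next lemma $c_j$, $d_j$ and $A_n$ refer to the parameter $a$.

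\begin{lemma}\label{dist}
Let $a\in G_n$, $b\in\Omega$, $y_0\in I$ and $y_j=f_b^j(y_0)$. Put
$h=y_0-c_0(b)$ and $t=|h|+2\Lambda|b-a|$, and suppose that
$\varepsilon:=2tA_n\le1/2$. Then, for $j\le n$ and any points $z_i$
between $y_i$ and $c_i$,
\begin{equation}\label{ratio}
|y_j-c_j|\le2td_j\quad\text{and}\quad
1-\varepsilon\le\prod_{i<j}\frac{f'(z_i)}{f'(c_i)}\le\frac1{1-\varepsilon}.
\end{equation}
Moreover $|y_j|\ge|c_j|/2$ for $j<n$.
\end{lemma}

\begin{proof}
We have $y_0-c_0=h-(b-a)$ and
$y_{i+1}-c_{i+1}=f'(\xi_i)(y_i-c_i)-(b-a)$ for some $\xi_i$ between
$y_i$ and $c_i$. Put $\Pi_j=f'(\xi_0)\cdots f'(\xi_{j-1})$, with
$\Pi_0=1$. As long as $\Pi_j\ne0$,
\begin{equation}\label{difference}
y_j-c_j=\Pi_j\Bigl(h-(b-a)\sum_{i=0}^j\frac1{\Pi_i}\Bigr).
\end{equation}
Suppose that \eqref{ratio} holds for all indices smaller than $j$. For
$i<j$,
\[
\Bigl|\frac{f'(z_i)}{f'(c_i)}-1\Bigr|
\le\frac{M_2|y_i-c_i|}{L_2|c_i|}\le\frac{2tKd_i}{|c_i|}=:\varepsilon_i.
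\]
Since $\sum_{i<n}\varepsilon_i=\varepsilon$, we have
$\prod(1-\varepsilon_i)\ge1-\varepsilon$ and
$\prod(1+\varepsilon_i)\le(1-\varepsilon)^{-1}$. This is the second part
of \eqref{ratio}. It gives $d_i/2\le|\Pi_i|\le2d_i$ for $i\le j$. As
$\sum_{i\le n}d_i^{-1}\le\Lambda$, the first part follows from
\eqref{difference}. For $j<n$ it implies
$|y_j-c_j|\le\varepsilon_j|c_j|\le|c_j|/2$.
\end{proof}

\subsection{Binding period estimates}

\begin{lemma}\label{bind}
Let $a\in G_n$, $m<n$ and $x=|c_m|<\delta^\iota$. Then $p=p(m)$
satisfies $p+1\le\tau_1\log(1/x)$, and
\begin{enumerate}
\item[(a)] $|c_{m+j}|\ge x$ and
$d_{m+1+j}\ge\frac12e^{\lambda_0j}d_{m+1}$ for $0\le j\le p$;
\item[(b)] $d_{m+p+1}\ge x^{\gamma_1-1}d_m$;
\item[(c)] $A_{m+p+1}-A_m\le3Kx^{-\gamma_1}d_{m+p+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=2x^{\gamma_1-2}/L_2>1$. By (H1),
\[
T\le e^{-2\lambda_0}x^{g-2}=e^{\lambda_0(\tau_1\log(1/x)-2)}.
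\]
Since $a\in G_n$, we have $\tau_1\log(1/x)\le g(m+1)\le m+1$. So
$T\le d_m$, and $1\le p\le m$. From
$e^{\lambda_0(p-1)}\le d_{p-1}<T$ we obtain $p+1\le\tau_1\log(1/x)$. In
particular $e^{\alpha_1p}\le x^{-g}$, and by (H1) again
\begin{equation}\label{Ap}
M_2x^2A_p\le M_2x^2KT\sum_{j<p}e^{\alpha_1(j+1)}
\le2K^2\Lambda x^{\gamma_1-g}\le\tfrac12.
\end{equation}
As $|c_{m+1}-c_0|\le M_2x^2/2$, Lemma~\ref{dist} applies up to time $p$,
with $b=a$ and $y_0=c_{m+1}$. It gives
\[
\tfrac12d_j\le\frac{d_{m+1+j}}{d_{m+1}}\le2d_j\quad(j\le p),\qquad
|c_{m+1+j}|\ge\tfrac12|c_j|\quad(j<p).
\]
For $j<p$ we have $|c_j|\ge e^{-\alpha_1p}\ge x^g\ge2x$, because
$x^{1-g}\le x^{\gamma_1-g}\le1/4$. This proves (a). Next,
$d_{m+p+1}\ge L_2x\,d_m\,T/2$, which is (b). Finally, by \eqref{Ap} and
$d_{m+1}\le M_2xd_m$,
\[
A_{m+p+1}-A_m\le\frac{Kd_m}x+4d_{m+1}A_p\le\frac{(K+2)d_m}x,
\]
and (c) follows from (b).
\end{proof}

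\subsection{From one return to the next}

\begin{lemma}\label{step}
Let $a\in G_n$. Every time $j\le n$ with $c_j\in\Delta$ is a return or
lies in $(m,m+p(m)]$ for some return $m$. If $n_1<\dots<n_k$ are the
returns and $x_i=|c_{n_i}|$, then
\begin{equation}\label{first}
d_{n_1}\ge e^{\lambda n_1},\qquad
A_{n_1}\le4K\Lambda\delta^{-\gamma_1}d_{n_1},
\end{equation}
and, for $i<k$,
\begin{gather}
d_{n_{i+1}}/d_{n_i}\ge
x_i^{\gamma_1-1}e^{\lambda(n_{i+1}-n_i-p(n_i)-1)}
\ge x_i^{\gamma_1-1},\label{dstep}\\
A_{n_{i+1}}-A_{n_i}\le4K\Lambda x_i^{-\gamma_1}d_{n_{i+1}}.\label{Astep}
\end{gather}
\end{lemma}

\begin{proof}
If $j$ is not free, it lies in $(m,m+p(m)]$ for some free $m$, and
$|c_m|\le|c_j|$ by Lemma~\ref{bind}(a). This proves the first assertion.
Hence $c_j\notin\Delta$ for $n_i+p(n_i)<j<n_{i+1}$, and \eqref{dstep}
follows from \eqref{free} and Lemma~\ref{bind}(b).

Let $m<m'$ be consecutive free times in $[n_i,n_{i+1}]$, so that
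$|c_m|\ge x_i$. If $c_m\in\Delta^+$, then
$A_{m'}-A_m\le3Kx_i^{-\gamma_1}d_{m'}$ by Lemma~\ref{bind}(c). Otherwise
$m\ne n_i$ and
$A_{m'}-A_m\le K\delta^{-\iota}d_m\le Kx_i^{-\gamma_1}d_m$, since
$\iota\le\gamma_1$. Adding up and using \eqref{free},
\[
A_{n_{i+1}}-A_{n_i}\le4Kx_i^{-\gamma_1}
\sum_{j=n_i+p(n_i)+1}^{n_{i+1}}d_j
\le4K\Lambda x_i^{-\gamma_1}d_{n_{i+1}}.
\]
The same argument on $[0,n_1]$, with $\delta$ in place of $x_i$, gives
\eqref{first}.
\end{proof}

\section{Positive exponents in dynamical space}\label{s:exp}

\begin{proof}[Proof of Proposition~\ref{space}]
Since $a\notin\Omega^*$, we have $a\in G_n\setminus G_{n+1}$ for some
$n\ge N$. We first show that $c_n\in\Delta$. If not, then
$|c_n|\ge\delta\ge e^{-\alpha_1N}$ by (C1). Taking the least $i$ with
$c_i,\dots,c_n\notin\Delta$, we also get from \eqref{free} that
$d_{n+1}\ge e^{\lambda(n+1-i)}d_i\ge e^{\lambda_0(n+1)}$. Thus
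$a\in G_{n+1}$, a contradiction.

Let $n_1<\dots<n_k=m$ be the returns up to time $n$. Then $m\ge N$, and
by Lemma~\ref{step} either $n=m$ or $m<n\le m+p(m)$. Put
$x_i=|c_{n_i}|$ and $S=\sum_i\log(1/x_i)\in[r,\infty]$. It suffices to
prove that $S>\alpha m$. Indeed, we may then define the depths by
$\rho_i<\log(1/x_i)\le\rho_i+1$, taking $\rho_k>\alpha m$ if $x_k=0$.

Suppose that $S\le\alpha m$. By Lemma~\ref{bind}(a),
$|c_n|\ge x_k\ge e^{-\alpha m}\ge e^{-\alpha_1(n+1)}$. By \eqref{first},
\eqref{dstep} and the bound on binding periods,
\[
\log d_m\ge\lambda m-\lambda\tau_1\sum_{i<k}\log(1/x_i).
\]
Since $d_{m+1}\ge L_2x_kd_m$ and $\lambda\tau_1\ge1$, condition (H2)
gives
\[
\log d_{m+1}\ge\lambda m-\lambda\tau_1S+\log L_2
\ge\lambda_0m+\gamma_1S+\log L_2.
\]
By (H1), $\gamma_1S\ge(\gamma_1-g)s\ge\lambda_0+\log(2/L_2)$, so
$d_{m+1}\ge2e^{\lambda_0(m+1)}$. Lemma~\ref{bind}(a) now yields
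$d_{n+1}\ge e^{\lambda_0(n+1)}$. Again $a\in G_{n+1}$, a contradiction.
\end{proof}

\section{Positive measure in parameter space}\label{s:meas}

It remains to prove Proposition~\ref{parameter}.

\subsection{Parameter dependence}

\begin{lemma}\label{trans}
Let $n\ge1$, $a\in G_n$ and $b\in\Omega$, with
$16\Lambda^2\cD_3|b-a|A_n(a)\le1$. Then
\[
|c_j(b)-c_j(a)|\le4\Lambda|b-a|\,d_j(a)\quad(j\le n),\qquad
|c_n(b)-c_n(a)|\ge\frac{|b-a|\,d_n(a)}{4\cD_3}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{dist} applies with $h=0$ and
$\varepsilon\le1/(4\Lambda\cD_3)$, and gives the upper bound. It also
gives $|(f_a^i)'(c_0)/\Pi_i-1|\le2\varepsilon$, so
\[
\Bigl|\sum_{i=0}^n\frac1{\Pi_i}-\sigma_n(a)\Bigr|
\le2\varepsilon\Lambda\le\frac1{2\cD_3}.
\]
By \eqref{D23} we have $|\sigma_n(a)|\ge1/\cD_3$; for $n>N'$ this uses
$|\sigma_n-\sigma_{N'}|\le\zeta$, which holds on $G_n$. The lower bound
now follows from \eqref{difference} and $|\Pi_n|\ge d_n/2$.
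\end{proof}

\subsection{The telescoping product}

Fix an itinerary whose set $E$ is not empty, and define
\[
u_1=e^{\gamma_1r},\qquad
u_{i+1}=e^{-(1-\gamma_1)\rho_i}(u_i+e^{\rho_i}),\qquad
Q_i=1+\frac{e^{\rho_i}}{u_i}\qquad(1\le i\le k).
\]
Then $Q_i=e^{(1-\gamma_1)\rho_i}u_{i+1}/u_i$ and
$u_{k+1}\ge e^{\gamma_1\rho_k}\ge u_1$. Therefore
\begin{equation}\label{telescope}
\prod_{i=1}^kQ_i\ge\prod_{i=1}^ke^{(1-\gamma_1)\rho_i}.
\end{equation}
For $a\in E$ and $i<k$, \eqref{dstep} and \eqref{Astep} give
\[
\frac{A_{n_{i+1}}}{d_{n_{i+1}}}\le
e^{-(1-\gamma_1)\rho_i}\frac{A_{n_i}}{d_{n_i}}
+4eK\Lambda e^{\gamma_1\rho_i}.
\]
Starting from \eqref{first} and using $4e<11$, we obtain by induction
\begin{equation}\label{Au}
A_{n_i}\le11K\Lambda u_id_{n_i}\qquad(1\le i\le k).
\end{equation}
Put $\theta=1/(600K\Lambda^3\cD_3)$ and define, for $a\in E$,
\[
\ell_i(a)=\frac\theta{u_id_{n_i}(a)}\quad(1\le i\le k),\qquad
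\ell_{k+1}(a)=\frac{\ell_k(a)}{Q_k}.
\]
By \eqref{dstep},
\begin{equation}\label{shrink}
\ell_{i+1}(a)\le\ell_i(a)/Q_i\qquad(1\le i\le k).
\end{equation}
By \eqref{Au} and $16\cdot3\cdot11<600$, Lemma~\ref{trans} applies at
time $n_i$ to every $b\in\Omega$ with $|b-a|\le3\ell_i(a)$.

\subsection{The covering argument}

Let $B_i(a)$ be the open interval with centre $a$ and radius
$\ell_i(a)$, and let $U_i=\bigcup_{a\in E}B_i(a)$. Put
$V=5+8\cD_3/\theta$.

\begin{lemma}\label{cover}
We have $|U_1|\le3|\Omega|$, and $|U_{i+1}|\le VQ_i^{-1}|U_i|$ for
$1\le i\le k$.
\end{lemma}

\begin{proof}
Suppose that $\ell_1(a)\ge|\Omega|$ for some $a\in E$, and let
$j=\tilde N-1<n_1$. Then $d_j(a)\le d_{n_1}(a)$ by \eqref{free}, so
Lemma~\ref{trans} gives
\[
|c_j(\Omega)|\le8\Lambda\ell_1(a)d_{n_1}(a)
=8\Lambda\theta\delta^{\gamma_1}<\delta^\iota.
\]
This contradicts (A2). Hence $\ell_1<|\Omega|$ on $E$, and
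$|U_1|\le3|\Omega|$.

Now fix $i$ and make a Vitali selection: choose intervals $B_i(a)$ one
at a time, each disjoint from those already chosen and with radius at
least half the supremum of the radii still available. The radii lie
between two positive constants and $\Omega$ is bounded, so the process
stops with a finite set of centres $F\subset E$. For $b\in E$, let
$B_i(a)$ be the first chosen interval that meets $B_i(b)$. Then
$\ell_i(b)\le2\ell_i(a)$ and $|b-a|\le3\ell_i(a)$.

Both $c_{n_i}(a)$ and $c_{n_i}(b)$ lie in $(-e^{-\rho_i},e^{-\rho_i})$,
so Lemma~\ref{trans} gives $|b-a|\,d_{n_i}(a)\le8\cD_3e^{-\rho_i}$.
Consequently
\[
Q_i|b-a|=|b-a|+\frac{e^{\rho_i}}{u_i}|b-a|
\le\Bigl(3+\frac{8\cD_3}\theta\Bigr)\ell_i(a).
\]
By \eqref{shrink} we also have $Q_i\ell_{i+1}(b)\le2\ell_i(a)$. Thus
$B_{i+1}(b)$ lies in the interval with centre $a$ and radius
$V\ell_i(a)/Q_i$, and
\[
|U_{i+1}|\le\frac V{Q_i}\sum_{a\in F}|B_i(a)|\le\frac V{Q_i}|U_i|.
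\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{parameter}]
Since $E\subset U_{k+1}$, Lemma~\ref{cover} and \eqref{telescope} give
\[
|E|\le3|\Omega|\prod_{i=1}^k\frac V{Q_i}
\le|\Omega|\prod_{i=1}^k3Ve^{-(1-\gamma_1)\rho_i}.
\]
Finally $V\le5000K\Lambda^3\cD_3^2$, so (H3) gives
$3eV\le9V\le e^{\gamma_0r}\le e^{\gamma_0\rho_i}$ for every $i$.
\end{proof}

\end{document}
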